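\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\DM}{\mathbb D_{\mathcal M}}
\newcommand{\sT}{\mathsf T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Existence and failure of fluid limits for multiclass earliest-deadline-first networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the law of large numbers for multiclass queueing networks under the soft earliest deadline first (EDF) policy. Such a law is known for single-class networks, while for multiclass networks only subsequential limits have been available. We show that the law is false in general. It fails in a subcritical two-station network with constant rates. It also fails, for suitable smooth time-varying data, in every network with two suitably coupled multiclass stations on a feedback loop, however weak the feedback. When each station carries local traffic, the law holds for all regular data if and only if the network is feedforward. On the positive side, we prove the law for arbitrary Markov routing and any load when the classes share a deadline profile and the capacities vary in proportion, with an explicit limit. We also prove it for bounded routes with piecewise constant rates and class-dependent lead times.

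\medskip
\noindent{\bf AMS subject classifications:} 60K25, 60F17, 60G57, 68M20

\medskip
\noindent{\bf Keywords:} earliest deadline first, multiclass queueing networks, measure-valued Skorokhod map, random fluid limits, nonuniqueness
\end{abstract}

\section{Introduction}

Under the {\it earliest deadline first} (EDF) policy, each job keeps one deadline along its route and each station serves the most urgent job it holds. In the {\it soft} version, which is the subject of this paper, late jobs stay in the system. Taking the deadline to be the arrival time gives {\it first in system first out} (FISFO). Atar, Biswas, Kaspi and Ramanan \cite{ABKR} obtained the fluid limit, or {\it law of large numbers} (LLN), of one EDF station with time-varying data by means of a measure-valued Skorokhod map. Atar and Shadmi \cite{AS} extended it to generalized Jackson networks. There, the mass with deadline at most $x$ solves, for every $x$, the Skorokhod problem of Harrison and Reiman \cite{HR}. This structure is lost once the jobs at a station differ in their routes or service laws. Our goal is to find out whether the LLN survives in these {\it multiclass} networks.

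Most of the theory of EDF networks concerns the multiclass case. Bramson \cite{Br} proved that subcritical nonpreemptive networks are stable, and Kruk \cite{K08,K19} treated preemptive ones. Invariant states of the fluid model were characterized in \cite{K10}, and its long time behavior in feedforward networks was studied in \cite{K11}. Heavy traffic was analyzed in \cite{KLSY}. The stability proofs require only that subsequential limits solve the fluid model equations. As pointed out in \cite{AS}, they give neither uniqueness of solutions nor convergence of the whole sequence. To our knowledge both questions have remained open.

Our first contribution is uniqueness and the LLN, with general service laws, in three settings (Theorems \ref{t:unique} and \ref{t:conv}). The first consists of networks whose feedback loops are single-class as far as workloads are concerned. It includes Jackson networks and all feedforward multiclass networks. The second allows {\it any} network and any load, provided that the classes share a deadline profile and the capacities vary in proportion. The limit is then an explicit superposition of single-server EDF queues. This covers, from the empty state, the scaling of \cite{Br}. The third allows any network with bounded routes, piecewise constant rates and class-dependent deterministic lead times.

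Our second contribution, and the main one, is that there is no LLN in general. Theorem \ref{t:RS} exhibits a subcritical FISFO network with two stations, constant rates, exponential service times and a deterministic initial state, all of whose subsequential fluid limits are random. Thus uniqueness fails, and no additional fluid equations could restore it. Theorem \ref{t:fail} shows that with time-varying data, as allowed in \cite{AS}, failure is the rule. An explicit condition on the network, which does not involve the strength of the feedback, guarantees smooth data for which the LLN fails. For networks with local traffic at each station this yields a complete characterization (Corollary \ref{c:iff}). For other networks our conditions leave a gap, described in \S\ref{s:31}. Reneging is not considered.

Several ideas come from earlier work. Following the most urgent mass in the network is the basis of the stability proof in \cite{Br}. Treating the stations in the order of their frontiers appears in \cite{KLSY}, and the speeds in our explicit formula come from a variant of progressive filling for max-min fairness \cite{BG}. The network in Theorem \ref{t:RS} has the topology of Rybko and Stolyar \cite{RS}. Self-similar paths leaving the origin are a classical source of nonuniqueness for Skorokhod problems \cite{BE}. Random fluid limits are known in polling and random access models \cite{FK,FFZ,GBW}. The new ingredients are a representation of every fluid solution by transport maps, and a construction in which one multiclass station turns a perturbation into many pulses and a second one adds them up.

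The paper has two further sections. In \S\ref{s:2} we define the fluid and queueing models and prove the positive results. In \S\ref{s:3} we state and prove the negative ones.

\subsection*{Notation}

Let $\R_+=[0,\infty)$, let $\mathcal M$ be the space of finite measures on $\R_+$ with the weak topology, and let $\DM$ be the corresponding Skorokhod space. Points of $\R_+^2$ are written $(t,x)$, where $t$ is a time and $x$ is a deadline, also called a {\it level}. All measures $\gamma$ on $\R_+^2$ are finite on the strips $[0,t]\times\R_+$. We write $\gamma_t(B)=\gamma([0,t]\times B)$ and $\gamma(t,x)=\gamma_t[0,x]$, and identify $\gamma$ with the path $(\gamma_t)\in\DM$. A nondecreasing function is identified with its Stieltjes measure. The unit vectors are $e_j$, and $|q|=\sum_k|q_k|$.

\section{Networks with a fluid limit}\label{s:2}

\subsection{Model and main results}

\subsubsection{Fluid model}

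A network has finitely many stations and $K$ classes. Class $k$ is served at station $s(k)$ and has mean service requirement $m_k>0$. We write $k\in j$ if $s(k)=j$, and $k\in R$ if $s(k)$ belongs to a set $R$ of stations. Every station has at least one class. After service, a class $k$ job becomes a class $l$ job with probability $P_{kl}$, and leaves with the remaining probability. The spectral radius of $P$ is less than one.

The {\it data} $(\al,M)$ consist of a measure $\al^k$ on $\R_+^2$ for each class and a function $M_j$ for each station. The measure $\al^k$ records the arrival times and deadlines of exogenous mass. It vanishes on $\{t\}\times\R_+$ for $t>0$, and $\al^k_0$ is the initial content. The cumulative capacity $M_j$ is continuous and nondecreasing, with $M_j(0)=0$. The unknown is the measure $\beta^k$ that records the times and levels at which class $k$ mass is served. Given $\beta$, put
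\[
\gamma^k=\al^k+\sum_lP_{lk}\beta^l,\qquad \xi^k_t=\gamma^k_t-\beta^k_t,\qquad
U_j=\sum_{k\in j}m_k\beta^k,\qquad Z_j(t,x)=\sum_{k\in j}\xi^k_t[0,x].
\]
These are the inflow, the queue, the work done, and the content of a station up to level $x$.

\begin{definition}
The family $\beta$ is a {\it solution} for the data $(\al,M)$ if, for all $k$, $j$ and $x$,
\begin{align}
&\xi^k_t\text{ is a nonnegative measure for every }t,\label{F1}\\
&U_j(dt\times\R_+)\le M_j(dt),\label{F2}\\
&U_j(dt\times[0,x])=M_j(dt)\quad\text{on }\{t:Z_j(t,x)>0\}.\label{F3}
\end{align}
\end{definition}

With one class per station and $m_k=1$, this is the vector measure-valued Skorokhod problem of \cite{AS}. Note that the restriction of a solution to the levels in $[0,x]$ is again a solution.

Call a Borel set {\it descending} if it contains no two points $(t,x)$, $(t',x')$ with $t<t'$ and $x<x'$. The data are {\it regular} if each $\al^k_0$ is atomless and each $\al^k$ vanishes on the descending subsets of $\{t>0\}$. Absolutely continuous arrivals satisfy the latter condition. So do arrivals at a locally integrable rate whose {\it lead time} $x-t$ has an arbitrary fixed law. Some such condition is needed: if two classes arrive at an overloaded station along the line $x=1-t$, then \eqref{F1}--\eqref{F3} do not determine how they share the capacity.

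Let $w_k(i)$ be the expected total work that a class $k$ job still requires from station $i$, so that $w_k=m_ke_{s(k)}+\sum_lP_{kl}w_l$. Every solution satisfies
\begin{equation}\label{work}
\sum_kw_k(i)\,\xi^k_t[0,x]=\sum_kw_k(i)\,\al^k(t,x)-U_i(t,x).
\end{equation}
Draw an edge from station $i$ to station $j\ne i$ if $P_{kl}>0$ for some $k\in i$, $l\in j$. The strongly connected components of this graph are called {\it blocks}. The network is {\it feedforward} if every block is a single station. A station $j$ in a block $C$ is {\it simple} if the vectors $(w_k(i))_{i\in C}$, $k\in j$, are proportional, and {\it mixed} otherwise. A single-class station is simple, and so is every station of a feedforward network.

The data are {\it proportional} if $\al^k=\la_k\nu$ and $M_j=\mu_jM_*$, for one pair $(\nu,M_*)$ and constants $\la_k,\mu_j\ge0$. For such data we define speeds $\theta_n$ as follows. A {\it path} is a sequence of classes $\pi=(k_1,\dots,k_r)$. Put $P_\pi=P_{k_1k_2}\cdots P_{k_{r-1}k_r}$, and call $\la_{k_1}P_\pi$ the weight of $\pi$. Start from the set $R_1$ of all stations and $\mu^1_j=\mu_j$. Given $R_n$, let $\La^n_k$ be the total weight of the paths that end at $k$ and visit only stations in $R_n$, and let $\rho^n_j=\sum_{k\in j}m_k\La^n_k$. If $\rho^n=0$, stop. Otherwise set
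\[
\theta_n=\min\{\mu^n_j/\rho^n_j:\rho^n_j>0\},
\]
obtain $R_{n+1}$ by removing the minimizers from $R_n$, and put $\mu^{n+1}_j=\mu^n_j-\theta_n(\rho^n_j-\rho^{n+1}_j)$. Since $\mu^{n+1}_j\ge\theta_n\rho_j^{n+1}$, the speeds are nondecreasing. Let $\beta^{[\theta]}$ be the solution for one class at one station, with $m=1$, $P=0$ and data $(\nu,\theta M_*)$. Its content is given by the one-dimensional Skorokhod map,
\begin{equation}\label{single}
Z^\theta(t,x)=\max\Big\{\nu(t,x)-\theta M_*(t),\ \sup_{s\le t}\big[\nu(t,x)-\nu(s,x)-\theta(M_*(t)-M_*(s))\big]\Big\}.
\end{equation}

Finally, a {\it stream} is a multiple of length measure on a segment that either has positive slope or lies in $\{t=0\}$. Arrivals at a constant rate with a constant lead time form a stream, as does a uniform piece of initial content.

\begin{theorem}\label{t:unique}
Regular data have exactly one solution in each of the following cases.
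\begin{enumerate}
\item[(a)] All stations are simple.
\item[(b)] The data are proportional. In this case
\begin{equation}\label{formula}
\beta^k=\sum_n(\La^n_k-\La^{n+1}_k)\,\beta^{[\theta_n]}.
\end{equation}
\item[(c)] The matrix $P$ is nilpotent and, on bounded time intervals, each $M_j$ is piecewise linear and each $\al^k$ is a finite sum of streams.
\end{enumerate}
\end{theorem}

\subsubsection{Queueing model and scaling}

In the $N$-th system, the arrival times and deadlines of the exogenous class $k$ jobs, including the initial ones, form a point measure $\al^{k,N}$. The $n$-th class $k$ service requires $v_k(n)>0$ units of work and sends the job to class $r_k(n)$, or out of the network. The pairs $(v_k(n),r_k(n))$ are i.i.d.\ in $n$, with $\mathbb Ev_k(n)=m_k$ and $\PP(r_k(n)=l)=P_{kl}$. These sequences and $\al^N$ are mutually independent. A busy station $j$ performs work at rate $N\,M_j(dt)$. Service is nonpreemptive. A free station at once starts the waiting job with the earliest deadline, with a fixed rule for ties. At time zero we allow any designated job to be started first.

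Let $\beta^{k,N}$ record the completion times and deadlines of class $k$ services. Let $\xi^{k,N}_t$ record the deadlines of the class $k$ jobs present at time $t$, including one in service. A bar denotes division by $N$.

\begin{theorem}\label{t:conv}
Let $(\al,M)$ be any data, and assume $\bar\al^N\to\al$ in probability in $\DM^K$. Then $(\bar\beta^N,\bar\xi^N)$ is $C$-tight, and every limit point is almost surely a solution together with its queue. In particular, in the three cases of Theorem \ref{t:unique}, $(\bar\beta^N,\bar\xi^N)$ converges in probability to the unique solution and its queue.
\end{theorem}

For example, case (b) covers any initially empty network with constant capacities, renewal arrivals at rates $N\la_k$, and i.i.d.\ lead times with a common law. If the lead times vanish on the fluid scale, as in \cite{Br}, their laws may depend on the class. Then $\nu$ is carried by the diagonal and, with $M_*(t)=t$, the throughput of class $k$ is $\sum_n(\La^n_k-\La^{n+1}_k)\min(\theta_n,1)$.

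\subsection{Auxiliary lemmas}

In this subsection the data are regular and $\beta$ is any solution.

\begin{lemma}\label{l:null}
Each $Z_j$ is continuous, $U_j$ is carried by $\{Z_j=0\}$, and each $\beta^k$ vanishes on descending sets.
\end{lemma}

\begin{proof}
By \eqref{F2}, $\beta^k$ vanishes on vertical lines. By \eqref{F1}, the vector $b=(\beta^k_t\{x\})_k$ satisfies $b\le P^Tb$, so $\beta^k$ vanishes on horizontal lines as well. Hence $Z_j$ is continuous. By \eqref{F2} and \eqref{F3}, $U_j$ does not charge $\{(t,x):x>y,\ Z_j(t,y)>0\}$. Letting $y$ range over the rationals shows that $U_j$ is carried by $\{Z_j=0\}$.

A descending subset of a compact rectangle in $\{t>0\}$ lies in a compact connected descending set $\Gamma$ in that rectangle, so it suffices to treat such $\Gamma$. Let $k\in j$, and cut the time axis into closed intervals of length $\delta$. Consider the part of $\Gamma\cap\{Z_j=0\}$ over one interval. If it is nonempty, let $(a,x)$ and $(b,x')$ be its upper left and lower right points. Up to a vertical line, this part lies in $E=(a,b]\times[x',x]$. Since $Z_j(a,x)=0$, \eqref{F1} gives $\beta^k(E)\le\gamma^k(E)$. The rectangles $E$ are disjoint and lie within distance $\delta$ of $\Gamma$. Summing and letting $\delta\to0$ gives $\beta^k(\Gamma)\le\gamma^k(\Gamma)=\sum_lP_{lk}\beta^l(\Gamma)$. Hence $\beta^k(\Gamma)=0$.
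\end{proof}

Define
\[
T_j(s,x)=\inf\{t\ge s:Z_j(t,x)=0\},
\]
which is nondecreasing in both variables. Let $\sT_j$ be the operator that pushes a measure forward under $(s,x)\mapsto(T_j(s,x),x)$ and discards the mass with $T_j=\infty$. For $\pi=(k_1,\dots,k_r)$ let $\sT_\pi=\sT_{s(k_r)}\cdots\sT_{s(k_1)}$, and let $T_\pi$ be the corresponding composition of the time maps. The next lemma shows that a solution is determined by the zero sets of the functions $Z_j$.

\begin{lemma}\label{l:rep}
For $k\in j$ one has $\beta^k=\sT_j\gamma^k$. Consequently
\begin{equation}\label{rep}
\beta^k=\sum_{\pi\text{ ending at }k}P_\pi\,\sT_\pi\al^{k_1}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $(t,x_0)$. Let $\tau(x)$ be the last zero of $Z_j(\cdot,x)$ in $[0,t]$, or $-\infty$ if there is none. The function $\tau$ is nonincreasing, and the preimage of $[0,t]\times[0,x_0]$ is $D=\{(s,x):x\le x_0,\ s\le\tau(x)\}$. For the $n$-th dyadic partition $(x_i)$ of $[0,x_0]$ put
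\[
D_n=\bigcup_i\,[0,\tau(x_i)]\times(x_{i-1},x_i].
\]
Since $\xi^k_{\tau(x_i)}[0,x_i]=0$, we have $\gamma^k(D_n)=\beta^k(D_n)$. The sets $D_n$ increase and lie in $D$. A point $(s,x)$ of $D\setminus\bigcup_nD_n$ with $x>0$ satisfies $s>\tau(x')$ for all $x'\in(x,x_0]$. Such points form a descending set that meets $\{s=0\}$ at most once. By regularity and Lemma \ref{l:null}, $\gamma^k(D)=\beta^k(D)$. Thus $\sT_j\gamma^k=\sT_j\beta^k$. The latter equals $\beta^k$, because $\beta^k$ is carried by $\{Z_j=0\}$. Iteration gives \eqref{rep}, since after $n$ steps the remainder has mass at most $((P^T)^n\beta_t(\R_+))_k$ in $[0,t]\times\R_+$.
\end{proof}

\subsection{Proof of main results}

We begin with Theorem \ref{t:conv}, whose first assertion does not use Theorem \ref{t:unique}. Applied to Poisson arrivals, it shows that solutions always exist.

\begin{proof}[Proof of Theorem \ref{t:conv}]
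As in \cite{AS}, the errors are controlled by martingales. Fix a horizon $T$, and let $B=[0,x]$ or $B=\R_+$. Let $\chi_n$ be the indicator that an $n$-th class $k$ service starts and that its job has deadline in $B$. It is a function of the arrivals, the sequences of the other classes, and the first $n-1$ pairs of class $k$. Hence the partial sums of
\[
\chi_n(v_k(n)-m_k)\qquad\text{and}\qquad\chi_n(1_{\{r_k(n)=l\}}-P_{kl})
\]
are martingales. For a suitable $c$, at most $cN$ services start by time $T$, with probability tending to one. Over $n\le cN$, the maxima of the absolute values of both martingales are $o(N)$ in probability, by Doob's inequality after truncation of $v_k$. So is the maximum of $v_k(n)$. Therefore, in probability and uniformly in $t\le T$,
\begin{align}
\bar\xi^{k,N}_t(B)&=\bar\al^{k,N}_t(B)+\sum_lP_{lk}\bar\beta^{l,N}_t(B)-\bar\beta^{k,N}_t(B)+o(1),\label{e1}\\
\sum_{k\in j}m_k\bar\beta^{k,N}_t(B)&=N^{-1}\big(\text{work done at $j$ by time $t$ on deadlines in $B$}\big)+o(1).\label{e2}
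\end{align}

By \eqref{e2}, the total mass of $\bar\beta^{k,N}_t-\bar\beta^{k,N}_s$ is at most $(M_j(t)-M_j(s))/m_k+o(1)$ for $k\in j$. By \eqref{e1}, $\bar\beta^N_T(x,\infty)\le(I-P^T)^{-1}\bar\al^N_T(x,\infty)+o(1)$. Thus $\bar\beta^N$ is $C$-tight. Consider a subsequential limit $\beta$, and choose a countable dense set of levels that almost surely are not atoms of any $\al^k_t$ or $\beta^k_t$. Using \eqref{e1} and \eqref{e2} at these levels and for $B=\R_+$, we see that $\bar\xi^N$ converges jointly to $\xi$ and that \eqref{F1} and \eqref{F2} hold.

For \eqref{F3}, use the Skorokhod representation. Let $x$ be one of the chosen levels and suppose $Z_j(\cdot,x)>0$ on $[a,b]$. For large $N$, station $j$ holds at least two jobs with deadline at most $x$ throughout $[a,b]$. Apart from the service in progress at time $a$, it devotes all its capacity on $[a,b]$ to such jobs. By \eqref{e2}, $U_j((a,b]\times[0,x])=M_j(b)-M_j(a)$. This gives \eqref{F3} for the chosen levels, and it extends to all $x$ by approximation from above.
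\end{proof}

The same argument, with no error terms, gives a compactness property that is used in \S\ref{s:3}: if the initial contents converge and the other data are fixed, then any sequence of solutions has a subsequence converging to a solution.

\begin{proof}[Proof of Theorem \ref{t:unique}(a)]
We treat the blocks in an order compatible with the edges. By induction and Lemma \ref{l:null}, the inflow into a block $C$ from outside $C$ is uniquely determined and regular. Jobs that leave $C$ never return, so we may assume that $C$ is the whole network.

Since all stations are simple, $V_{ij}=w_k(i)/w_k(j)$ does not depend on $k\in j$. Choose one class $k\in j$ for each $j$. The equation for $w_k$ reads
\[
m_ke_j=V\Big(w_k(j)e_j-\sum_lP_{kl}\,w_l(s(l))\,e_{s(l)}\Big).
\]
Hence $V$ is invertible and the off-diagonal entries of $V^{-1}$ are nonpositive. As $V\ge0$, $V^{-1}$ is an $M$-matrix.

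Fix $x$. Put $Y_j(t)=\sum_{k\in j}w_k(j)\xi^k_t[0,x]$, $X_i(t)=\sum_kw_k(i)\al^k(t,x)$ and $I_j(t)=M_j(t)-U_j(t,x)$. By \eqref{work},
\[
Y=V^{-1}(X-M)+V^{-1}I.
\]
Here $Y\ge0$, $I$ is nondecreasing with $I(0)=0$, and $\int Y_j\,dI_j=0$. When the reflection matrix is an $M$-matrix, these conditions determine $(Y,I)$ from $X-M$ (\cite{HR}, \cite[Theorem 7.2]{CY}). Since $Y_j$ and $Z_j(\cdot,x)$ have the same zeros, Lemma \ref{l:rep} determines $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unique}(b)]
Let $\beta$ be a solution. For a set $R$ of stations put $Z_R=\sum_{j\in R}Z_j$, and define $T_R$ and $\sT_R$ from $Z_R$ as above. Define $T^\theta$ and $\sT^\theta$ from $Z^\theta$ in the same way, so that $\beta^{[\theta]}=\sT^\theta\nu$. Only paths of positive weight are considered. We prove by induction on $n$ that
\begin{enumerate}
\item[(A$_n$)] $Z_{R_n}$ vanishes wherever $Z^{\theta_n}$ does;
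\item[(B$_n$)] $\sT_\pi\nu=\beta^{[\theta_n]}$ for every path $\pi$ that lies in $R_n$ but not in $R_{n+1}$.
\end{enumerate}
In view of \eqref{rep}, the statements (B$_n$) imply \eqref{formula}.

Assume both statements for all indices $i<n$, and write $R=R_n$, $\theta=\theta_n$. For $k\in R$,
\begin{equation}\label{split}
\beta^k=\tilde\beta^k+\sum_{i<n}(\La^i_k-\La^{i+1}_k)\beta^{[\theta_i]},\qquad
\tilde\beta^k=\sum_{\pi\text{ in }R,\text{ ending at }k}\la_{k_1}P_\pi\sT_\pi\nu.
\end{equation}
If a path ends in $R$ and does not lie in $R$, then (B$_i$) applies to it with the same $i$ before and after its last step. So these paths contribute nothing to the queues in $R$. Writing $\pi^-$ for $\pi$ without its last class, with $\sT_\emptyset$ the identity, we obtain
\begin{equation}\label{queue}
\xi^k_t=\sum_{\pi\text{ in }R,\text{ ending at }k}\la_{k_1}P_\pi\,(\sT_{\pi^-}\nu-\sT_\pi\nu)_t,\qquad k\in R.
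\end{equation}
In particular, a station $j\in R$ with $\rho^n_j=0$ is always empty.

Let $\tilde U_j=\sum_{k\in j}m_k\tilde\beta^k$. For a path in $R$ we have $s\le T_\pi(s,x)\le T_R(s,x)$. Hence $\sT_R\sT_\pi=\sT_R$, and
\begin{equation}\label{push}
\sT_R\tilde U_j=\rho^n_j\,\sT_R\nu,\qquad j\in R.
\end{equation}
At times when $Z^{\theta_i}(t,x)>0$ for all $i<n$, the second term of \eqref{split} uses the capacity $(\mu_j-\mu^n_j)M_*(dt)$ of station $j$ at levels in $[0,x]$. This is the case when $Z^\theta(t,x)>0$, because $\theta_i\le\theta$. By (A$_i$), it is also the case when $Z_j(t,x)>0$. Thus, for $j\in R$,
\begin{align}
\tilde U_j(dt\times[0,x])&\le\mu^n_jM_*(dt)\quad\text{on }\{Z^\theta(\cdot,x)>0\},\label{cap1}\\
\tilde U_j(dt\times[0,x])&=\mu^n_jM_*(dt)\quad\text{on }\{Z_j(\cdot,x)>0\}.\label{cap2}
\end{align}

To prove (A$_n$), let $H(t)=\inf\{x:Z_R(t,x)>0\}$. Partition $\{H<\infty\}$ into Borel sets $E_j$, $j\in R$, such that $Z_j(t,x)>0$ whenever $t\in E_j$ and $x>H(t)$. If $E_j\neq\emptyset$ then $\rho^n_j>0$. Fix $x_0$ and a bounded Borel set $E\subset E_j\cap\{H<x_0\}$. Approximating $H$ strictly from above by functions with dyadic values, we get from \eqref{cap2}
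\[
\tilde U_j\{(t,x):t\in E,\ x\le H(t)\}=\mu^n_jM_*(E).
\]
The function $Z_R$ vanishes on this set, so the map defining $\sT_R$ fixes its points. By \eqref{push}, $\mu^n_jM_*(E)\le\rho^n_j\,\sT_R\nu(E\times[0,x_0])$. Since $\mu^n_j\ge\theta\rho^n_j$, it follows that
\begin{equation}\label{rate}
\sT_R\nu(dt\times[0,x_0])\ge\theta M_*(dt)\quad\text{on }\{H<x_0\}=\{Z_R(\cdot,x_0)>0\}.
\end{equation}
Put $A(t)=\nu(t,x_0)-\sT_R\nu(t,x_0)\ge0$. This function vanishes at the zeros of $Z_R(\cdot,x_0)$. Integrating \eqref{rate} from the last such zero before $t$, or from $0$ if there is none, and comparing with \eqref{single}, we find $A(t)\le Z^\theta(t,x_0)$. Each difference in \eqref{queue} gives $[0,x_0]$ a mass of at most $A(t)$. This proves (A$_n$).

By (A$_n$), $T_\pi\le T^\theta$ for paths in $R$, and so
\[
\beta^{[\theta]}(t,x)\le\sT_\pi\nu(t,x)\le\nu(t,x).
\]
Let $j\in R_n\setminus R_{n+1}$, so that $\mu_j^n=\theta\rho_j^n$. The continuous function $t\mapsto\tilde U_j(t,x)-\rho^n_j\beta^{[\theta]}(t,x)$ is nonnegative. It vanishes at $t=0$ and wherever $Z^\theta(t,x)=0$. Elsewhere it is nonincreasing, by \eqref{cap1}. Hence it is identically zero, and $\sT_\pi\nu=\beta^{[\theta]}$ for each path in $R$ that ends at $j$. Finally, $\beta^{[\theta]}$ is carried by $\{Z^\theta=0\}\subset\{Z_R=0\}$, so further steps within $R$ leave it unchanged. This proves (B$_n$).
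\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unique}(c)]
We work on a bounded time interval. Give the mass {\it labels} $\kappa=(\sigma,\pi)$, where $\sigma$ is a stream and $\pi$ is a path with $P_\pi>0$ starting at the class that $\sigma$ enters. There are finitely many labels. Put $\beta^\kappa=P_\pi\sT_\pi\sigma$. The {\it parent} $\kappa^-$ is $(\sigma,\pi^-)$, or $\sigma$ itself if $\pi$ has length one. By Lemma \ref{l:rep}, the $\beta^\kappa$ solve the fluid model in which the labels are the classes.

Let $[x^-_\sigma,x^+_\sigma]$ be the range of levels of $\sigma$. The part of $\sigma$ that has arrived by time $t$ occupies an interval $[x_\sigma^-,G_\sigma(t)]$, with $G_\sigma$ piecewise linear. Since $T_\pi$ is nondecreasing in both variables, $\beta^\kappa_t$ likewise has a fixed positive density on an interval $[x^-_\sigma,G_\kappa(t)]$, where $G_\kappa\le G_{\kappa^-}$. By \eqref{F2}, $G_\kappa$ is Lipschitz, with a constant that depends only on the data. It therefore suffices to show that two solutions that agree up to $t_0$ agree a little longer.

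Discard the labels with $G_\kappa(t_0)=x^+_\sigma$, and group the others by the value $y$ of $G_\kappa(t_0)$. Let $\eta>0$ be smaller than all gaps between distinct numbers among $G_\kappa(t_0)$, $G_\sigma(t_0)$ and $x_\sigma^+$. Choose $\delta>0$ such that on $[t_0,t_0+\delta]$ all $M_j$ and $G_\sigma$ are linear and no $G$ increases by as much as $\eta$. We show by induction on $y$ that the $G_\kappa$ are linear on this interval and are the same for both solutions.

The lower groups are served at levels below $y$ and, by induction, use capacity at constant rates. The higher groups have no mass at levels up to $y+\eta$. Hence group $y$, restricted to the levels $[y,y+\eta]$, solves a fluid model with linear capacities. Each of its labels is fed in one of three ways. If the parent is in the group, the label is fed by routing. If $G_{\kappa^-}(t_0)>y$, the label starts with uniform content on $[y,y+\eta]$ and has no further inflow at these levels. Otherwise the parent is a stream with $G_\sigma(t_0)=y$. We replace such a stream by an auxiliary single-class station that starts with uniform content on $[y,y+\eta]$ and releases it at the rate of the stream.

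The resulting data are proportional, with $\nu$ the length measure on $\{t_0\}\times[y,y+\eta]$. By part (b) the solution is unique. Each label is reached by only one path of positive weight, so its service is a multiple of a single $\beta^{[\theta]}$. Thus $G_\kappa$ is linear, which completes the induction.
\end{proof}

\section{Networks without a fluid limit}\label{s:3}

\subsection{Model and main results}\label{s:31}

From now on the service requirements are exponential and independent of the routing. We first describe a network with constant rates.

There are two stations, with $M_1(t)=M_2(t)=t$, and two routes. Route $a$ visits station 1 as class $a1$ and then station 2 as class $a2$. Route $b$ visits station 2 as class $b1$ and then station 1 as class $b2$. The means are
\[
m_{a1}=m_{b1}=1,\qquad m_{a2}=m_{b2}=4.
\]
Jobs arrive to each route as a Poisson process of rate $N\la$, with lead time 1. The policy is thus FISFO, and the network is subcritical if $\la<1/5$.

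The initial content consists of {\it batches} indexed by the integers $n\le1$. Batch $n$ has mass $6\cdot2^n$, and is of class $a1$ for even $n$ and of class $b1$ for odd $n$. It is spread over the levels $(\frac1{4-n},\frac1{3-n})$ according to an affine copy of a fixed probability density on $(0,1)$. In the $N$-th system, batch $n$ consists of $\lfloor6\cdot2^nN\rfloor$ jobs placed at the quantiles of this density. If the density is smooth with compact support, the initial profile is $C^\infty$. If it is uniform, the data fall outside Theorem \ref{t:unique}(c) only because there are infinitely many batches.

\begin{theorem}\label{t:RS}
Let $\la\ge0$, and let $D^N$ be the number of jobs of batch $1$ that complete their first service by time $22$. Then
\[
\liminf_N\PP(D^N=0)>0,\qquad\liminf_N\PP(D^N>5N)>0.
\]
In particular, the fluid model has more than one solution, and no subsequence of $\bar\beta^N$ has a deterministic limit.
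\end{theorem}

Next we turn to general networks. For $q\in\R_+^K$ write $W_i(q)=\sum_kw_k(i)q_k$.

\begin{theorem}\label{t:fail}
Suppose that some block contains two distinct stations $p$ and $j$ such that
\begin{equation}\label{mix}
w_h(j)/w_h(p)\text{ is not the same for all }h\in p,\qquad\text{and $j$ is mixed.}
\end{equation}
Then there are data with empty initial state, with $C^\infty$ functions $M_i$, and with $C^\infty$ densities for the $\al^k$, that have the following property. If $\al^N$ is Poisson with intensity $N\al$, then $W^N=W_p(\bar\xi^N_1(\R_+))$ satisfies
\[
\liminf_N\PP(W^N\le1)>0,\qquad\liminf_N\PP(W^N\ge4)>0.
\]
In particular, these data have more than one solution, and no subsequence of $\bar\xi^N$ has a deterministic limit.
\end{theorem}

Say that a station has {\it local traffic} if one of its classes always leaves the network after service.

\begin{corollary}\label{c:iff}
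Suppose that every station has local traffic. Then uniqueness and the LLN hold for all regular data if the network is feedforward, and both fail for some smooth data if it is not.
\end{corollary}

Indeed, the feedforward case is Theorem \ref{t:unique}(a) with Theorem \ref{t:conv}. Otherwise some block contains an edge from $p$ to $j$. The ratio in \eqref{mix} is positive for a class that uses this edge and zero for the local class. The same comparison, along an edge of the block leaving $j$, shows that $j$ is mixed. The characterization holds for the same reason whenever each block is either entirely simple or entirely mixed: it is then the absence of mixed stations that is necessary and sufficient.

\begin{remark}
Condition \eqref{mix} is generic. If at least two stations have more than one class, it holds for Lebesgue almost every $(m,P)$ with $P$ entrywise positive. To see this, note that the ratios $w_h(j)/w_h(p)$ and $w_k(p)/w_k(j)$ are rational functions of $(m,P)$, and that for different classes they already differ to first order at $P=0$. We do not classify the networks that have a mixed station but no pair satisfying \eqref{mix}. An example is a block with exactly one mixed station.
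\end{remark}

\subsection{Auxiliary lemmas}\label{s:32}

Both proofs repeat one finite piece of data on geometrically growing scales. A {\it round} is a set of data on a time interval $[0,L]$, with $\al$ carried by finitely many separated compact intervals of levels above 1, called {\it bands}. For $q\in\R^K_+$, a {\it $q$-solution} is a solution for these data augmented by {\it old} initial mass. The old mass has class totals $q$ and is placed in an arbitrary way on the levels $[0,1]$. A compact set $\cK\subset\R_+^K$ is a {\it trap} if, for every $q\in\cK$ and every $q$-solution, $\frac14\xi_L(\R_+)$ lies in the interior of $\cK$ relative to $\R_+^K$.

The round {\it at scale} $z\ge1$ is the queueing model with $z$ in place of $N$. Its input is either Poisson with intensity $z\al$, or consists of initial batches rounded as in Theorem \ref{t:RS}. In addition it has a deterministic set of old jobs with deadlines in $[0,1]$.

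\begin{lemma}\label{l:prob}
Let $\cK$ be compact. Let $\cO$ be a set of paths $(\beta,\xi)$ on $[0,L]$ that is open in the uniform topology and contains all $q$-solutions with $q\in\cK$. There is a constant $C$ such that, for every $z\ge1$ and every set of old jobs with class counts in $z\cK$, the scaled path of the round at scale $z$ lies in $\cO$ with probability at least $1-C/z$.
\end{lemma}

\begin{proof}
Otherwise there are scales $z_n$ and sets of old jobs for which the failure events $E_n$ satisfy $z_n\PP(E_n)\to\infty$. Then $z_n\to\infty$, and we may assume that the scaled old jobs converge.

The proof of Theorem \ref{t:conv} used randomness only to control the deviation of the input from its limit, the number of services, the largest service requirement, and the martingales. In the present model, for any fixed tolerance, each of these exceeds its bound with probability $O(1/z)$, by the inequalities of Chebyshev and Doob. For the input it suffices to apply the former on a finite grid. Hence these probabilities still tend to zero after conditioning on $E_n$, and that proof applies to the conditional laws. A limit point of these laws is carried by the $q$-solutions for some $q\in\cK$, and also by the closed complement of $\cO$. This is a contradiction.
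\end{proof}

Suppose that $\cK$ is a trap, and that rounds are run consecutively at scales $z,4z,16z,\dots$, each at higher levels than the preceding ones. The jobs left by one round are the old jobs of the next. Only the order of the deadlines matters, and the residual services are exponential. We may choose $\cO$ so that $\frac14\xi_L(\R_+)\in\cK$ on $\cO$. Applying Lemma \ref{l:prob} conditionally at the start of each round, we see that if the first round starts in $z\cK$, then
\begin{equation}\label{chain}
\PP(\text{the scaled paths of all the rounds lie in }\cO)\ge1-\frac{4C}{3z}.
\end{equation}

The remaining lemmas serve to construct the round for Theorem \ref{t:fail}. Given a station $j$ and a set $S$ of other stations, let $w^S_k$ be the expected work that a class $k$ job requires from $j$ before it enters $S$, with $w^S_k=0$ for $k\in S$. Put $Y_t(x)=\sum_kw^S_k\xi^k_t[0,x]$.

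\begin{lemma}\label{l:sweep}
Let $c\ge0$ and $\bar q<\infty$. There are smooth capacities on $[0,1]$, constant near the endpoints, with $M_j(1)=c$ and $M_i=0$ for $i\in S$, that have the following property. For every solution with initial mass at most $\bar q$ and no arrivals, the stations outside $S\cup\{j\}$ are empty at time $1$, and
\[
Y_1(x)=(Y_0(x)-c)^+\quad\text{for all }x.
\]
If $Y_0(x)\ge c$, then station $j$ serves no level above $x$.
\end{lemma}

\begin{proof}
Let $F$ be the set of stations outside $S\cup\{j\}$, and give them a common capacity $\Phi$. Let $\omega_k$ be the expected work of a class $k$ job before it first leaves $F$, with $\omega_k=0$ for $k\notin F$. Put $\Omega(t)=\sum_k\omega_k\xi^k_t(\R_+)$. When $\Omega>0$, some station in $F$ works at full capacity. Thus
\[
d\Omega\le-d\Phi+c_0\,dM_j\quad\text{on }\{\Omega>0\},\qquad c_0=\max_{k\in j}\sum_lP_{kl}\omega_l/m_k.
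\]
On $[0,\frac12]$ let $M_j=0$ and let $\Phi$ increase by $\bar q\max_k\omega_k$. On $[\frac12,1]$ let $M_j$ increase to $c$, with $d\Phi=c_0\,dM_j$. Then $\Omega=0$ on $[\frac12,1]$.

Since $S$ serves nothing, $Y_t(x)=Y_0(x)-U_j(t,x)$, as in \eqref{work}. On $[\frac12,1]$ we have $Y_t(x)>0$ if and only if $Z_j(t,x)>0$. Hence \eqref{F3} gives $U_j(1,x)=\min(Y_0(x),c)$, and the assertions follow.
\end{proof}

We call this operation a {\it sweep at $j$}. Between sweeps we {\it inject} mass into a band, by means of arrivals with a smooth compactly supported density while all capacities are frozen.

These operations combine into a {\it reset} $(k,b)$, where $k\in j$ and $b\in\R$. Suppose that the mass present is at most a known constant, and let $y$ be the current value of $W_j$. Inject mass $a$ of class $k$ into a band above all the mass present. Then sweep at $j$ with $S=\emptyset$ and $c=aw_k(j)+b$, where $a$ is so large that $c$ exceeds every possible value of $y$. If $y\le b$, the network ends empty. If $y>b$, then $Y_0(x)=c$ at some level $x$ of the new band. Nothing remains at levels up to $x$, and nothing above $x$ is served. In both cases,
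\begin{equation}\label{reset}
\text{after a reset $(k,b)$ only class $k$ is present, and }W_j=(y-b)^+.
\end{equation}

\begin{lemma}\label{l:amp}
Assume the hypothesis of Theorem \ref{t:fail}. There are a class $h\in p$, a constant $G\ge4$ and a round with smooth data such that the following holds. If $|q|\le1+3/w_h(p)$ and $y=W_p(q)\le3$, then every $q$-solution ends with only class $h$ present and with $W_p=(4-Gy)^+$.
\end{lemma}

\begin{proof}
For $g\in p$ write $\varrho_g=w_g(j)/w_g(p)$, and choose $h,h'\in p$ with $\varrho_h\ne\varrho_{h'}$. For $k\in j$ let $\hat w_k=w^{\{p\}}_k>0$ be the expected work at $j$ before $p$ is visited. For $k,l\in j$ let $\Pi_{kl}$ be the probability that a class $k$ job visits $p$ and that its next visit to $j$ after that is as class $l$. Define the vectors
\[
u_k=\frac1{\hat w_k}\Big(w_k-\sum_{l\in j}\Pi_{kl}w_l\Big),\qquad k\in j.
\]
Every job leaves eventually, so $I-\Pi$ is invertible. If the $u_k$ all agreed on the block $C$ of $p$ and $j$, then the $w_k$, $k\in j$, would be proportional on $C$. Since $j$ is mixed, there are $k,k'\in j$ and $i\in C$ such that, after interchanging $k$ and $k'$ if necessary,
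\begin{equation}\label{sign}
(\varrho_h-\varrho_{h'})(u_k(i)-u_{k'}(i))<0.
\end{equation}

Fix an integer $n$, to be chosen later. Take {\it low} bands $B^-_0<\dots<B^-_{2n}$ and, above them, {\it high} bands in the reverse order, $B^+_{2n}<\dots<B^+_1$. Put $(h_r,k_r)=(h',k)$ for odd $r$ and $(h_r,k_r)=(h,k')$ for even $r$. Below, a ``constant'' may depend on $n$ and $r$, but not on $q$ or on the solution.

Start with a reset $(h,-1)$ in $B_0^-$. Then perform steps $r=1,\dots,2n$. We will see that the following holds before step $r$. The low levels contain only class $h_{r-1}$, and their contribution to $W_p$ is $y+1$. All other mass lies in $B_1^+,\dots,B^+_{r-1}$, at stations $p$ and $j$.

Step $r$ is built around a reset $(h_r,0)$ in $B_r^-$, designed for the mass at the low levels alone. Let $c_1$ be the capacity that this reset gives to station $j$, and put
\[
f_1=c_1/m_{k_r}+1,\qquad c_2=\hat w_{k_r}f_1.
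\]
The step consists of three operations:
\begin{enumerate}
\item[1.] inject a constant mass $a_r>(c_1+c_2)/\hat w_{k_r}$ of class $k_r$ into $B^+_r$;
\item[2.] perform the reset;
\item[3.] sweep at $j$ with $S=\{p\}$ and capacity $c_2$.
\end{enumerate}
Let $f(x)$ be the mass injected in operation 1 at levels up to $x$, and choose $x_1$ with $f(x_1)=f_1$.

The restriction of a solution to the low levels is a solution. So \eqref{reset} applies to it in operation 2, and leaves only class $h_r$, with $W_p=y+1$. By the last assertion of Lemma \ref{l:sweep}, station $p$ serves no high level in this operation. By \eqref{work}, the work that station $j$ performs at the low levels is
\[
d_r=\text{constant}+y(\varrho_{h_{r-1}}-\varrho_{h_r}).
\]
Since $m_{k_r}f_1>c_1$, station $j$ holds mass at levels up to $x_1$ throughout operation 2. Hence it spends its remaining capacity $c_1-d_r\ge0$ in $B_r^+$, at levels up to $x_1$.

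At the start of operation 3 all low mass is at $p$, and $p$ has served nothing in $B_r^+$. Thus, for $x\ge x_1$ in $B^+_r$, the function $Y$ of that sweep starts from $\hat w_{k_r}f(x)-(c_1-d_r)$. This equals $c_2$ at a level $x_2\ge x_1$ in $B_r^+$, where
\[
z_r:=f(x_2)=(c_1+c_2-d_r)/\hat w_{k_r}.
\]
By Lemma \ref{l:sweep}, operation 3 leaves no mass outside $p$ at levels up to $x_2$, and no mass outside $p$ and $j$ at any level. Station $j$ has served nothing above $x_2$ during the step. So $B^+_r$ now contains mass $a_r-z_r$ of class $k_r$, untouched, together with mass at $p$. The flow equations for the classes outside $p$, whose queues in $B_r^+$ up to level $x_2$ are empty, identify the latter. It is $z_r$ times the law of the class in which a class $k_r$ job first enters $p$. Neither $p$ nor $j$ has served the earlier high bands, so these are unchanged. This establishes the description claimed before step $r+1$.

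After step $2n$, sweep at $j$ with $S=\emptyset$ and $c=0$. By the flow equations again, this moves all mass along its routes until it reaches $j$ or leaves. The band $B_r^+$ then contributes
\[
(a_r-z_r)w_{k_r}+z_r\sum_l\Pi_{k_rl}w_l=a_rw_{k_r}-z_r\hat w_{k_r}u_{k_r}
=\text{constant}+y(\varrho_{h_{r-1}}-\varrho_{h_r})u_{k_r}
\]
to the vector $W$. The low levels contribute $(y+1)u_*$, for a vector $u_*$ that does not depend on $n$. Summing over $r$,
\[
W_i=\text{constant}+y\big[u_*(i)+n(\varrho_h-\varrho_{h'})(u_k(i)-u_{k'}(i))\big].
\]
By \eqref{sign}, the coefficient of $y$ tends to $-\infty$ as $n\to\infty$.

It remains to move this quantity from station $i$ to station $p$. For an edge from $i$ to $i'$, take $g\in i$ with $w_g(i')>0$. After a reset $(g,0)$, the value of $W_{i'}$ is $w_g(i')/w_g(i)$ times the previous value of $W_i$. Doing this along a fixed path from $i$ to $p$ gives $W_p=b-Gy$ for constants $b$ and $G$. We fix $n$ so large that $G\ge4$. A final reset $(h,b-4)$ completes the round.
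\end{proof}

\subsection{Proof of main results}\label{s:33}

\begin{proof}[Proof of Theorem \ref{t:RS}]
{\it A trap.} Consider the round with $L=33$ and $M_1(t)=M_2(t)=t$, whose initial content is mass 6 of class $a1$ in a band $A$ and mass 12 of class $b1$ in a higher band $B$. There are no arrivals. Here
\[
W_1(q)=q_{a1}+4q_{b1}+4q_{b2},\qquad W_2(q)=4q_{a1}+4q_{a2}+q_{b1}.
\]
Let $q^*=(q_{a1},q_{a2},q_{b1},q_{b2})=(0,0,1,\frac34)$, so that $W(q^*)=(7,1)$. Every $q^*$-solution follows the schedule
\[
\begin{array}{lllll}
\text{station 1:}&\text{old on }[0,7],&a1\text{ on }[7,13],&b2\text{ on }[13,33],\\[2pt]
\text{station 2:}&\text{old on }[0,1],&b1\text{ on }[1,7],&a2\text{ on }[7,31],&b1\text{ on }[31,33].
\end{array}
\]
Indeed, station 2 clears its old mass by time 1. Station 1 starts with 3 units of old work and receives the other 4 by time 1, so it is occupied with old mass until time 7. Meanwhile station 2 serves 6 units of mass from $B$. On $[7,13]$ station 1 serves $A$ and sends work to station 2 at rate 4, which occupies station 2 until time 31. From time 13, station 1 has 24 units of work in $B$, which last beyond time 33.

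Thus all $q^*$-solutions have the following properties:
\begin{enumerate}
\item[(i)] each station holds mass greater than 1 throughout $[0,33]$;
\item[(ii)] $\beta^{b1}_{11}(B)>5$;
\item[(iii)] station 1 serves mass in $B$ during $[14,15]$, and station 2 does so during $[32,33]$.
\end{enumerate}
These properties are open. The sets
\[
\cK=\{q\in\R^4_+:\ |W_1(q)-7|\le\eps,\ |W_2(q)-1|\le\eps,\ q_{a1}+q_{a2}\le\eps\}
\]
shrink to $q^*$ as $\eps\to0$. By the compactness property noted after the proof of Theorem \ref{t:conv}, we can fix $\eps>0$ such that (i)--(iii) hold for all $q$-solutions with $q\in\cK$.

Take such a solution. By (iii) and \eqref{F3}, station 1 holds nothing below $B$ at some time in $[14,15]$, so class $a1$ is empty from then on. Likewise class $a2$ is empty at some time in $[32,33]$, and stays empty. By (i), neither station idles. The two bands bring the workloads $(54,36)$, so \eqref{work} gives
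\[
W(\xi_{33}(\R_+))=W(q)+(54,36)-(33,33)=4W(q^*)+\big(W(q)-W(q^*)\big).
\]
Hence $\cK$ is a trap. Let $\cO$ be the open set of paths that satisfy (i) and (ii) and have $\frac14\xi_{33}(\R_+)$ in the interior of $\cK$. Let $C$ be the constant of Lemma \ref{l:prob}, and let $z_0\ge\max(2,8C/3)$.

{\it Consecutive rounds.} For $n\le0$, let {\it stage} $n$ be the time interval $[11\cdot2^n,44\cdot2^n]$. Stage $n+2$ begins when stage $n$ ends. Regard the jobs of the batches below $n$ as old, and put $z=2^nN$. For odd $n$, interchange the names of the two stations and of the two routes.

Call stage $n$ {\it ready} if, at its start, only old jobs have ever entered service and their class counts lie in $z\cK$. In that case, after a change of the time unit, the old jobs and batches $n$ and $n+1$ evolve as the round at scale $z$, for as long as no other job enters service. All other jobs, including the Poisson arrivals, have later deadlines. If $z\ge z_0$ and the path of the round is in $\cO$, then by (i) each station always has one of the jobs of the round waiting. So no other job enters service during the stage, and stage $n+2$ is ready.

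By \eqref{chain}, if a stage with $z\ge z_0$ is ready, then with conditional probability at least $\frac12$ the paths of this stage and of all later stages of the same parity lie in $\cO$. For odd parity the last stage is $n=-1$. It ends at time 22 with batch 1 untouched, so $D^N=0$. For even parity the last stage is $n=0$. It starts at time 11, and (ii) gives $D^N>5N$.

{\it Entering the trap.} Fix a parity, and for large $N$ take $n$ of that parity with $z=2^nN\in[z_0,4z_0)$. It remains to bound from below the probability that stage $n$ is ready. With the naming convention above, batch $n-1$ has route $b$ and consists of $\lfloor3z\rfloor$ jobs. Consider the event that the service completions before time $11\cdot2^n$ are exactly the following, in this order.
\begin{enumerate}
\item[1.] Station 2 completes services until $\lfloor2z\rfloor$ jobs of batch $n-1$ have passed through it.
\item[2.] Station 1 completes services until $\lfloor5z/4\rfloor$ of these jobs have left the network.
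\item[3.] Station 2 completes the job it is serving, and then all the jobs of class $a2$.
\end{enumerate}
On this event both stations serve old jobs at all times, and all batches below $n-1$ leave. There remain $z+O(1)$ jobs of class $b1$ and $3z/4+O(1)$ jobs of class $b2$. So stage $n$ is ready, provided $z_0$ was chosen large enough. The event prescribes at most $12z$ completions. In time units of $1/N$, they occur at rates $1$ or $1/4$ within a period of length $11z$. As $z\in[z_0,4z_0)$, its probability is bounded below uniformly in $N$.

This proves both bounds. The last assertion follows from Theorem \ref{t:conv}, because by Lemma \ref{l:null} $D^N/N$ converges jointly with $\bar\beta^N$ along subsequences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fail}]
Form a round from two copies of the data of Lemma \ref{l:amp}. The second copy follows the first in time, lies at higher levels, and has all masses and capacities doubled. Put $\varphi(y)=\frac12(4-Gy)^+$ and $\bar q=1+3/w_h(p)$. If $|q|\le\bar q$ and $y=W_p(q)\le3$, two applications of the lemma show that every $q$-solution ends with
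\[
\tfrac14\xi_L(\R_+)=\frac{\varphi(\varphi(y))}{w_h(p)}\,e_h.
\]
Since $G\ge4$, we have $\varphi(\varphi(y))=0$ for $y\le1/G$, and $\varphi(\varphi(y))=2$ for $1\le y\le3$. Hence both
\[
\cK_0=\{|q|\le\bar q,\ W_p(q)\le1/G\}\qquad\text{and}\qquad\cK_1=\{|q|\le\bar q,\ 1\le W_p(q)\le3\}
\]
are traps.

For each $n\le0$, take a copy of the round with masses and capacities multiplied by $4^n$. By increasing affine maps, place it in the time interval $I_n=[\frac1{2-n},\frac1{1-n}]$ and in the interval of levels $1+I_n$. Let $(\al,M)$ be the sum of these copies. In the $n$-th copy, derivatives of any given order are bounded by $4^n$ times a polynomial in $|n|$. So the data are $C^\infty$.

In the $N$-th system, the $n$-th copy is the round at scale $4^nN$. Choose $z_0$ so large that the bound \eqref{chain} is at least $\frac12$ for both traps when $z\ge z_0$. For large $N$ take $n$ with $z=4^nN\in[z_0,4z_0)$. Before $I_n$, the expected number of arrivals of each class and the capacity of each station are fixed multiples of $z$, and the multiple for class $h$ is positive. Hence each of the following events has probability bounded below uniformly in $N$:
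\begin{enumerate}
\item[1.] no job arrives before $I_n$;
\item[2.] exactly $\lfloor2z/w_h(p)\rfloor$ jobs arrive before $I_n$, all of class $h$, and no service is completed before $I_n$.
\end{enumerate}
On the first event the $n$-th round starts in $z\cK_0$. On the second it starts in $z\cK_1$, if $z_0$ is large enough. By \eqref{chain}, with conditional probability at least $\frac12$, the vector $\frac14\bar\xi^N_1(\R_+)$ lies in the same trap. This gives $W^N\le4/G\le1$ in the first case and $W^N\ge4$ in the second. The last assertion follows from Theorem \ref{t:conv}.
\end{proof}

\footnotesize
\begin{thebibliography}{99}

\bibitem{ABKR} R.~Atar, A.~Biswas, H.~Kaspi and K.~Ramanan. A Skorokhod map on measure-valued paths with applications to priority queues. {\it Ann. Appl. Probab.} 28:418--481, 2018.

\bibitem{AS} R.~Atar and Y.~Shadmi. Fluid limits for earliest-deadline-first networks. arXiv:2009.07169, 2020.

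\bibitem{BE} A.~Bernard and A.~El Kharroubi. R\'egulations d\'eterministes et stochastiques dans le premier ``orthant'' de $\R^n$. {\it Stochastics Stochastics Rep.} 34:149--167, 1991.

\bibitem{BG} D.~Bertsekas and R.~Gallager. {\it Data Networks}, 2nd edition. Prentice Hall, 1992.

\bibitem{Br} M.~Bramson. Stability of earliest-due-date, first-served queueing networks. {\it Queueing Syst.} 39:79--102, 2001.

\bibitem{CY} H.~Chen and D.~D. Yao. {\it Fundamentals of Queueing Networks}. Springer, 2001.

\bibitem{FK} S.~Foss and A.~Kovalevskii. A stability criterion via fluid limits and its application to a polling system. {\it Queueing Syst.} 32:131--168, 1999.

\bibitem{FFZ} M.~Frolkova, S.~Foss and B.~Zwart. Random fluid limit of an overloaded polling model. arXiv:1301.4362, 2013.

\bibitem{GBW} J.~Ghaderi, S.~Borst and P.~Whiting. Queue-based random-access algorithms: fluid limits and stability issues. arXiv:1302.5945, 2013.

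\bibitem{HR} J.~M. Harrison and M.~I. Reiman. Reflected Brownian motion on an orthant. {\it Ann. Probab.} 9:302--308, 1981.

\bibitem{K08} \L.~Kruk. Stability of two families of real-time queueing networks. {\it Probab. Math. Statist.} 28:179--202, 2008.

\bibitem{K10} \L.~Kruk. Invariant states for fluid models of EDF networks: nonlinear lifting map. {\it Probab. Math. Statist.} 30:289--315, 2010.

\bibitem{K11} \L.~Kruk. An open queueing network with asymptotically stable fluid model and unconventional heavy traffic behavior. {\it Math. Oper. Res.} 36:538--551, 2011.

\bibitem{K19} \L.~Kruk. Stability of preemptive EDF queueing networks. {\it Ann. Univ. Mariae Curie-Sk\l odowska Sect. A} 73(2):105--134, 2019.

\bibitem{KLSY} \L.~Kruk, J.~Lehoczky, S.~Shreve and S.-N. Yeung. Earliest-deadline-first service in heavy-traffic acyclic networks. {\it Ann. Appl. Probab.} 14:1306--1352, 2004.

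\bibitem{RS} A.~N. Rybko and A.~L. Stolyar. Ergodicity of stochastic processes describing the operation of open queueing networks. {\it Probl. Inf. Transm.} 28:199--220, 1992.

\end{thebibliography}

\end{document}
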